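\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{The threshold in the Faudree--Schelp formula\\ for multicolor path Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k=\lfloor \ell/2\rfloor-1\ge1$. By a formula going back to Faudree and Schelp (\emph{J. Combin. Theory Ser. B}, 1975), the Ramsey number of a path on $n$ vertices versus $r$ paths on $\ell$ vertices equals $n+rk$ when $n$ is large. We determine how large $n$ must be, up to an additive error $O(r\ell)$ with an absolute constant: the threshold is
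\[
\frac{k^2}{k+1}\,r^2\quad\text{for even }\ell,\qquad kr^2\quad\text{for odd }\ell.
\]
Below the threshold an additional term appears. We identify this term, and so determine the Ramsey number to within one for all $n\ge5(r\ell)^{3/2}$. For even $\ell$, we also find its asymptotic value as $r\to\infty$, uniformly in $n\ge\ell$.
\end{abstract}

\section{Introduction}

Given graphs $G_0,\ldots,G_r$, let $R(G_0,\ldots,G_r)$ denote the smallest $N$ for which each coloring of the edges of $K_N$ with colors $0,\ldots,r$ has a copy of $G_i$ in color $i$ for some $i$. We write $P_n$ and $C_n$ for the path and the cycle of order $n$. The two-color Ramsey numbers of paths were found by Gerencs\'er and Gy\'arf\'as \cite{GG} in 1967. Much less is known for more colors.

Let $\ell_1,\ldots,\ell_r\ge4$, and put $k_i=\lfloor\ell_i/2\rfloor-1$ and $s=k_1+\cdots+k_r$. Start with a clique of order $n-1$ in color $0$. For $i=1,\ldots,r$ in turn, add $k_i$ vertices and give all new edges color $i$. A path in color $i\ge1$ then has at most $2k_i+1<\ell_i$ vertices, so
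\begin{equation}\label{eq:lower}
R(P_n,P_{\ell_1},\ldots,P_{\ell_r})\ge n+s.
\end{equation}

In 1975, Faudree and Schelp \cite{FS} proved that equality holds in \eqref{eq:lower} if $n$ is sufficiently large and at most one $\ell_i$ is odd. For $r=2$ they proved equality whenever $n\ge6(\ell_1+\ell_2)^2$. Their work leaves open the true range of the formula, even when the short paths have the same order. Write $R_r(G,P_\ell)$ for $R(G,P_\ell,\ldots,P_\ell)$, where $P_\ell$ occurs $r$ times.

\begin{problem}\label{pb}
For $r\ge1$ and $\ell\ge4$, find the least $f(r,\ell)$ such that $R_r(P_n,P_\ell)=n+s$ for all $n\ge f(r,\ell)$. What is the Ramsey number for smaller $n$?
\end{problem}

Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}, and later Omidi and Raeisi \cite{OR}, obtained formulas of the same type for a sufficiently long cycle. Pokrovskiy and Sudakov \cite{PS} proved that $P_n$ is $H$-good for $n\ge4|V(H)|$; see Kuang and Wang \cite{KW} for cycles. Together with the bipartite path Ramsey theorem \cite{FSbip,GL}, the result of \cite{PS} gives a linear bound on $f(2,\ell)$ for even $\ell$. Such general goodness theorems lose a constant factor, and they say nothing about when the formula fails.

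Most other work concerns the diagonal case $n=\ell$. Faudree and Schelp conjectured that $R(P_n,P_n,P_n)$ is $2n-2$ for even $n$ and $2n-1$ for odd $n$. This is known for large $n$ \cite{GRSS} and for $n\le9$ \cite{DDR}. Bounds for more colors are given in \cite{DJR,KS}.

Our main theorem describes the correction to \eqref{eq:lower}. For given $r$ and $\ell$, write
\[
\ell=2k+2+\eps\quad\text{with }\eps\in\{0,1\},\qquad s=rk,
\]
and for $x>0$ define
\[
E(x)=\max\left\{\left\lfloor\frac{s^2}{x}\right\rfloor-k,\ \eps\left\lfloor\frac{rs}{x}\right\rfloor\right\}.
\]

\begin{theorem}\label{thm:main}
Let $r\ge1$, $\ell\ge4$ and $n>5r\ell$. Then
\[
n+s+E(n+6r\ell)\le R_r(P_n,P_\ell)\le R_r(C_n,P_\ell)\le n+s+E(n-5r\ell).
\]
\end{theorem}

The two bounds coincide unless $n$ lies within $6r\ell$ of a jump of $E$, and they differ by at most one whenever $n\ge5(r\ell)^{3/2}$. The last jump of $E$ gives the threshold.

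\begin{corollary}\label{cor:threshold}
For all $r\ge1$ and $\ell\ge4$,
\[
\bigl|f(r,\ell)-c_\ell r^2\bigr|\le12r\ell,
\qquad\text{where}\qquad
c_\ell=\begin{cases}k^2/(k+1),&\ell\text{ even},\\ k,&\ell\text{ odd}.\end{cases}
\]
\end{corollary}

This answers the first question of Problem~\ref{pb} up to a factor $1+O(1/r)$, uniformly in $\ell$. The upper bound extends to paths of different orders, with no restriction on their parities.

\begin{theorem}\label{thm:general}
Let $\ell_1,\ldots,\ell_r\ge4$ and $s=\sum_i(\lfloor\ell_i/2\rfloor-1)$. If $n\ge r(s+1)+4\sum_i\ell_i$, then
\[
R(P_n,P_{\ell_1},\ldots,P_{\ell_r})=R(C_n,P_{\ell_1},\ldots,P_{\ell_r})=n+s.
\]
\end{theorem}

For even $\ell$ we can also treat the range $n=O(r\ell)$ asymptotically. For real $\nu,s>0$, let
\[
\Phi(\nu,s)=\min\left\{\frac{p(p+1)\nu^2}{2(p\nu-s)}:p\in\mathbb N,\ p\nu>s\right\}.
\]

\begin{theorem}\label{thm:asymptotic}
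As $r\to\infty$, uniformly over even $\ell\ge4$ and $n\ge\ell$,
\[
R_r(P_n,P_\ell)=\bigl(1+O(r^{-1/2})\bigr)\Phi(n-1,s).
\]
\end{theorem}

The upper bound in Theorem~\ref{thm:main} has two steps. We first find a complete bipartite graph that avoids color $0$ and whose larger part has $n-O(r\ell)$ vertices. For this we use the closure and ear-forest technique of Lin and You \cite{LY}. Each vertex of the larger part has degree more than $k$ in some color, and we bound the number of such vertices by a weighted count. The lower bound comes from explicit colorings in which this count is nearly tight in all but a few colors simultaneously.

Section~\ref{sec:prelim} lists the known results that we need. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper bound and the colorings, respectively. The results above are deduced in Section~\ref{sec:proofs}, which ends with some open questions.

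\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We use $e(G)$ for the number of edges of $G$, $d_G(v)$ for the degree of a vertex, and $N(S)$ for the set of neighbors of a vertex set $S$. The \emph{circumference} of a graph is the order of a longest cycle. A graph of order $N$ is \emph{pancyclic} if it has cycles of all orders $3,\ldots,N$. In a \emph{linear forest} every component is a path, and in a \emph{star forest} every component is a star. Isolated vertices are allowed in both.

We begin with the Tur\'an numbers of paths.

\begin{lemma}[Erd\H{o}s and Gallai \cite{EG}; Faudree and Schelp \cite{FS}]\label{lem:turan}
Let $G$ be a $P_n$-free graph of order $N=p(n-1)+y$, where $0\le y<n-1$. Then
\[
e(G)\le p\binom{n-1}{2}+\binom y2\le\frac{(n-2)N}{2}.
\]
\end{lemma}

The next two lemmas concern degree sums.

\begin{lemma}[Bondy and Chv\'atal \cite{BC}]\label{lem:closure}
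Let $u,v$ be nonadjacent vertices of an $N$-vertex graph $G$ with $d_G(u)+d_G(v)\ge N$. Then $G$ and $G+uv$ have the same circumference.
\end{lemma}

\begin{lemma}[Bondy \cite{Bondy}]\label{lem:bondy}
An $N$-vertex graph is pancyclic if it has a Hamilton cycle on which two consecutive vertices have degree sum at least $N+1$.
\end{lemma}

The last lemma is used only for Theorem~\ref{thm:asymptotic}. It combines the arboricity formula of Nash-Williams with a theorem on star arboricity.

\begin{lemma}[Nash-Williams \cite{NW}; Alon, McDiarmid and Reed \cite{AMR}]\label{lem:star}
Let $G$ have order $M\ge2$, and suppose that every set of $x\ge2$ vertices spans at most $a(x-1)$ edges. Then $E(G)$ can be partitioned into at most $a+O(\log M)$ star forests, where the implied constant is absolute.
\end{lemma}

\section{The upper bound}\label{sec:upper}

For $\ell=2k+2+\eps\ge4$ and an integer $t\ge1$, set
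\[
\gamma(\ell,t)=\max\left\{\frac{k}{k+t},\ \frac{\eps}{t}\right\}.
\]
The goal of this section is the following bound.

\begin{proposition}\label{prop:upper}
Let $\ell_1,\ldots,\ell_r\ge4$, let $s=\sum_i(\lfloor\ell_i/2\rfloor-1)$, and let $t\ge1$ be an integer. If
\[
n\ge(s+t)\sum_{i=1}^r\gamma(\ell_i,t)+4\sum_{i=1}^r\ell_i,
\]
then $R(C_n,P_{\ell_1},\ldots,P_{\ell_r})\le n+s+t-1$.
\end{proposition}

\subsection{A complete bipartite graph in the complement}

The proof of the next lemma adapts arguments from \cite[Section~4]{LY}. Ears with a single internal vertex are enough for our purposes.

\begin{lemma}\label{lem:hole}
Let $m,\lambda\ge1$ and $n\ge4\lambda+3$ be integers. Let $G$ be a $C_n$-free graph of order $N=n+m-1$ whose complement has average degree at most $\lambda$. Then the complement of $G$ contains $K_{m,n-4\lambda-1}$.
\end{lemma}

\begin{proof}
Let $Y=\{v:d_G(v)\le N/2\}$ and $W=V(G)\setminus Y$. Each vertex of $Y$ has degree at least $(N-2)/2$ in the complement. Since $N-2>4\lambda$,
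\[
|Y|\le\frac{2\lambda N}{N-2}<2\lambda+1,
\]
and so $|Y|\le2\lambda$. In particular, $|W|\ge3$. Any two vertices of $W$ have degree sum at least $N+1$.

We claim that $G$ has circumference less than $n$. Otherwise, a longest cycle $Q$ has order $q\ge n>2|Y|$, so two vertices $u,v\in W$ are consecutive on it. They have no common neighbor outside $Q$, as this would give a longer cycle. Their degree sum in $G[V(Q)]$ is therefore at least $N+1-(N-q)=q+1$. Lemma~\ref{lem:bondy} now gives a copy of $C_n$, a contradiction.

Form $G^*$ from $G$ by making $W$ a clique. By repeated use of Lemma~\ref{lem:closure}, the circumference of $G^*$ is also less than $n$.

Choose distinct vertices $y_1,\ldots,y_p\in Y$, together with two neighbors $u_j,v_j\in W$ of each $y_j$, so that the pairs $u_jv_j$ are the distinct edges of a linear forest $F$ on $W$. Subject to this, take $p\ge0$ as large as possible. Extend $F$ to a Hamilton cycle of $G^*[W]$, and replace each edge $u_jv_j$ by $u_jy_jv_j$. This gives a cycle of order $|W|+p$. Hence $|W|+p\le n-1$, that is, $|Y|-p\ge m$.

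Let $A$ be an $m$-subset of $Y\setminus\{y_1,\ldots,y_p\}$, and let $W_0$ consist of the vertices of degree at most one in $F$. Then $|W_0|\ge|W|-p$. If a vertex of $A$ had three neighbors in $W_0$, two of them would lie in different components of $F$, and we could increase $p$. Thus $B=W_0\setminus N(A)$ satisfies
\[
|B|\ge|W|-p-2m\ge N-2|Y|-m\ge n-4\lambda-1.
\]
No edge of $G$ joins $A$ to $B$, which proves the lemma.
\end{proof}

\subsection{Large degrees in path-free bipartite graphs}

In this subsection only, a single edge counts as a cycle of order two.

\begin{lemma}\label{lem:hall}
Let $S$ be a nonempty subset of one part of a bipartite graph, with $|N(S)|\le|S|$. If all vertices of $S$ have degree at least $\delta\ge1$, then $S\cup N(S)$ contains a cycle of order at least $2\delta$.
\end{lemma}

\begin{proof}
We may take $S$ to be a minimal nonempty set with $|N(S)|\le|S|$. Minimality and $\delta\ge1$ give $|N(S)|=|S|$, and Hall's theorem gives a perfect matching between $S$ and $N(S)$. Take a longest path $y_1x_1\cdots y_px_p$ in which $x_j\in S$ and every $y_jx_j$ is a matching edge. All neighbors of $x_p$ are among $y_1,\ldots,y_p$. The first of these neighbors closes the required cycle.
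\end{proof}

The connected bipartite Tur\'an numbers of paths were determined by Bonamy, Leclere and Picavet \cite{BLP} and by He, Salia and Zhu \cite{HSZ}. We need only the following weak form, for which we include a proof.

\begin{lemma}\label{lem:connected}
Let $k\ge1$, and let $G$ be a connected $P_{2k+2}$-free bipartite graph with at most $\nu$ vertices in each part. Then $e(G)\le k\nu$.
\end{lemma}

\begin{proof}
Suppose otherwise, and add isolated vertices so that both parts have order $\nu$. In the resulting graph, choose an induced subgraph $H$ with parts $A,B$ of equal order $\mu$ and with $e(H)>k\mu$, taking $\mu$ minimal. Then
\begin{equation}\label{eq:ore}
d_H(x)+d_H(y)\ge k+1\qquad\text{for all }x\in A,\ y\in B,
\end{equation}
since otherwise $x$ and $y$ could be deleted.

First suppose that $H$ has no perfect matching. By K\H{o}nig's theorem, it has a vertex cover $A_1\cup B_1$ of size less than $\mu$, where $A_1\subseteq A$ and $B_1\subseteq B$. Put $A_2=A\setminus A_1$ and $B_2=B\setminus B_1$. In $H$ we have
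\[
N(A_2)\subseteq B_1,\quad |B_1|<|A_2|,\qquad N(B_2)\subseteq A_1,\quad |A_1|<|B_2|.
\]
Let $\delta_A$ and $\delta_B$ be the least degrees in $H$ of vertices of $A_2$ and $B_2$, respectively. By \eqref{eq:ore}, $\delta_A+\delta_B\ge k+1$. If one of them is zero, Lemma~\ref{lem:hall} gives a cycle of order at least $2k+2$. Otherwise it gives cycles in the disjoint sets $A_2\cup B_1$ and $B_2\cup A_1$, of total order at least $2k+2$. A shortest path of $G$ between these cycles extends to a path through all their vertices. In either case $G$ contains $P_{2k+2}$, a contradiction.

Hence $H$ has a perfect matching $M$. Some vertex of $H$ has degree at least $k+1$. Its component $H'$ is balanced, and so has at least $2k+2$ vertices. Let $P=x_1y_1\cdots x_py_p$ be a longest path in $H'$ whose vertex set is a union of edges of $M$. Then $p\le k$. Neither end of $P$ has a neighbor in $H$ outside $P$, since we could append that neighbor and its partner in $M$. By \eqref{eq:ore}, there is an index $j$ such that both $x_1y_j$ and $x_jy_p$ are edges. Thus $V(P)$ is the vertex set of a cycle. As $H'$ is connected and has more than $2p$ vertices, another vertex of $H'$ has a neighbor on this cycle. Opening the cycle there and appending this vertex and its partner contradicts the choice of $P$.
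\end{proof}

We can now carry out the weighted count for one color.

\begin{lemma}\label{lem:weight}
Let $G$ be a $P_\ell$-free bipartite graph with parts $A,B$, where $\ell=2k+2+\eps\ge4$, and let $t\ge1$. For $b\in B$, put
\[
w(b)=\min\left\{1,\ \frac{\max\{0,d_G(b)-k\}}{t}\right\}.
\]
Then $\sum_{b\in B}w(b)\le\gamma(\ell,t)|A|$.
\end{lemma}

\begin{proof}
Delete the vertices of $B$ of degree at most $k$, which have weight zero, and treat the components separately. We may thus assume that $G$ is connected, that $B\ne\varnothing$, and that every vertex of $B$ has degree at least $k+1$.

Suppose that $G$ is $P_{2k+2}$-free. Then $|B|<|A|$ by Lemma~\ref{lem:hall}, so $e(G)\le k|A|$ by Lemma~\ref{lem:connected}. For $d\le k+t$ we have $(d-k)/t\le d/(k+t)$. Hence $w(b)\le d_G(b)/(k+t)$ for every $b$, and the total weight is at most $k|A|/(k+t)$.

Now suppose that $G$ has a path $P$ of order $2k+2$. Then $\eps=1$ and $P$ is a longest path. The end of $P$ in $B$ has all its neighbors on $P$, so it is adjacent to all $k+1$ vertices of $A\cap V(P)$. In particular, it is adjacent to the other end. The resulting cycle is spanning, since $G$ is connected and $P_{2k+3}$-free. Therefore $|A|=|B|=k+1$, every weight is $1/t$, and the total weight is $|A|/t$.
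\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Put $m=s+t$ and $\lambda=\sum_i(\ell_i-2)$, so that $n\ge4\lambda+8$. Suppose that a coloring of $K_{n+m-1}$ has no $C_n$ in color $0$ and no $P_{\ell_i}$ in color $i$ for $1\le i\le r$. By Lemma~\ref{lem:turan}, the union of colors $1,\ldots,r$ has average degree at most $\lambda$. Lemma~\ref{lem:hole} gives disjoint sets $A,B$, with no edge of color $0$ between them, such that
\begin{equation}\label{eq:sizes}
|A|=m,\qquad |B|=n-4\lambda-1>m\sum_{i=1}^r\gamma(\ell_i,t).
\end{equation}

For $b\in B$, let $d_i(b)$ be its degree to $A$ in color $i$, and let $w_i(b)$ be the corresponding weight from Lemma~\ref{lem:weight}. Since $\sum_i(d_i(b)-k_i)=m-s=t$, we have $\sum_iw_i(b)\ge1$. Summing over $B$ and applying Lemma~\ref{lem:weight} in each color gives $|B|\le m\sum_i\gamma(\ell_i,t)$, contrary to \eqref{eq:sizes}.
\end{proof}

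\section{The lower bound}\label{sec:lower}

Throughout this section, $\ell=2k+2+\eps\ge4$ and $s=rk$.

\begin{proposition}\label{prop:lower}
Let $t,g\ge1$ be integers. The edges of $K_{s+t,g}$ can be colored with $r$ colors without a monochromatic $P_\ell$ in each of the following cases:
\begin{enumerate}
\item[(i)] $g\le s^2/(k+t)-6r\ell$;
\item[(ii)] $\ell$ is odd, $t=1$ and $g\le rs-6r\ell$;
\item[(iii)] $\ell=5$ and $g\le rs/t-6r\ell$.
\end{enumerate}
\end{proposition}

All monochromatic components in our colorings are complete bipartite, as in the blow-ups of star forests used for balanced hosts by Buci\'c, Letzter and Sudakov \cite{BLS}. We describe the colorings in a common language.

Let $A$ be a set of $s+t$ vertices. To each color $c\in\{1,\ldots,r\}$ we assign a family $\F_c$ of pairwise disjoint subsets of $A$, each of size at least $k$. A set of size more than $k$ is \emph{wide}. A \emph{pattern} is a partition $(S_1,\ldots,S_r)$ of $A$ with $S_c\in\F_c$ for all $c$. A list of patterns is \emph{admissible} if, for each color $c$ and each wide set $S$, at most one listed pattern has $S_c=S$.

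Given an admissible list and an integer $h\ge1$, add $h$ new vertices for each pattern, and join them to $S_c$ in color $c$ for every $c$. This colors the complete bipartite graph between $A$ and the new vertices. The members of $\F_c$ are disjoint, and each new vertex is joined in color $c$ to just one of them. Consequently,
\begin{equation}\label{eq:components}
\text{every nontrivial monochromatic component is some $K_{k,j}$, or $K_{|S|,h}$ with $S$ wide.}
\end{equation}
A path in $K_{k,j}$ has at most $2k+1<\ell$ vertices, so only the wide sets need attention.

\begin{lemma}\label{lem:intervals}
For $r\ge4$ and $k,t\ge1$, there are families $\F_c$ whose wide sets have size $k+t$ and which have an admissible list of at least $r^2k/(k+t)-11r$ patterns.
\end{lemma}

\begin{proof}
\textbf{Step 1. Choosing the sets.}
Split $A$ into blocks $A_1,\ldots,A_r$ of size $k$ and a set $X$ of size $t$. Order $A_1\cup\cdots\cup A_{r-3}$ block by block. From the start of this order, cut off
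\[
q=\left\lfloor\frac{(r-3)k}{k+t}\right\rfloor
\]
consecutive disjoint intervals, each of size $k+t$.

Consider one of these intervals $I$, and let $A_a,\ldots,A_b$ be the blocks that it meets. Then $a<b\le r-3$, and the set
\[
(A_a\setminus I)\cup(A_b\setminus I)\cup X
\]
has $(b-a)k$ elements. Partition it into $k$-sets $D_{a+2},\ldots,D_{b+1}$ with $A_b\setminus I\subseteq D_{b+1}$. Any later interval starts in a block of index at least $b$, so no $D_c$ is defined twice. Put $D_c=\varnothing$ for the unused indices, and put $A_0=\varnothing$.

Each $D_c$ is disjoint from $A_c$. Indeed, in the above notation $c\ne a$, and if $c=b$ then we use $A_b\setminus I\subseteq D_{b+1}$. Also, $D_c$ meets at most two intervals, namely those immediately before and after $I$.

\medskip
\textbf{Step 2. Defining the families.}
Let $\F_{r-1}=\F_r=\{A_1,\ldots,A_r\}$. For $c\le r-2$, let $\F_c$ consist of $A_c,A_{r-1},A_r$, the set $D_c$ if it is nonempty, and all the intervals that avoid $A_{c-1}\cup A_c\cup D_c$. These sets are pairwise disjoint. The set $A_{c-1}\cup A_c$ meets at most three intervals, so $\F_c$ contains at least $q-5$ intervals.

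\medskip
\textbf{Step 3. Listing the patterns.}
Let $i\le r-2$, and let $I\in\F_i$ be an interval meeting the blocks $A_a,\ldots,A_b$. Since $I$ avoids $A_{i-1}\cup A_i$, we have $i\notin\{a,\ldots,b+1\}$. Set
\[
S_i=I,\qquad S_c=D_c\quad(a+2\le c\le b+1),
\]
\[
S_a=A_{r-1},\qquad S_{a+1}=A_r,\qquad S_{r-1}=A_i,\qquad S_r=A_{b+1},
\]
and set $S_c=A_c$ for every other color $c$. The sets in the first line partition $A_a\cup\cdots\cup A_b\cup X$, and every other block is used exactly once. Hence this is a pattern, and its only wide set is $S_i=I$.

Taking one pattern for each pair $(i,I)$ gives an admissible list. Its length is at least
\[
(r-2)(q-5)\ge\frac{(r-2)(r-3)k}{k+t}-6r\ge\frac{r^2k}{k+t}-11r.\qedhere
\]
\end{proof}

For $\ell=5$, it is better to spread the $t$ additional edges at each new vertex over $t$ colors.

\begin{lemma}\label{lem:pairs}
For $k=1$ and $r>5t$, there are families $\F_c$ whose wide sets have size two and which have an admissible list of at least $r^2/(2t)-4r$ patterns.
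\end{lemma}

\begin{proof}
Identify $A$ with $\{1,\ldots,r+t\}$, and let $Z$ consist of its last $2t$ elements. Put $q=\lfloor(r-t)/(2t)\rfloor$. Split $\{1,\ldots,2tq\}$ into $q$ intervals of size $2t$. For each interval, fix a partition into $t$ pairs, a partition into two halves of size $t$, and a bijection $c\mapsto z_c$ onto $Z$.

For $c\le2tq$, let $\F_c$ consist of $\{c\}$, $\{z_c\}$, and the pairs from all intervals not containing $c$. For $2tq<c\le r$, let $\F_c$ consist of all singletons.

Choose an interval $I$ and a half $J$ of another interval. Assign the $t$ pairs of $I$ bijectively to the colors in $J$. Assign $\{z_c\}$ to each color $c\in I$, and assign the singletons of $J$ bijectively to the last $t$ colors. Every remaining color $c$ receives $\{c\}$. This is a pattern.

For each choice of $I$ and $J$, list the $t$ patterns obtained by cyclically shifting the assignment of the pairs. A given color receives a given pair at most once, so the list is admissible. Since $2q\ge r/t-3$, its length is
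\[
2tq(q-1)\ge\frac t2\left(\frac rt-3\right)\left(\frac rt-5\right)\ge\frac{r^2}{2t}-4r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
In cases (i) and (ii), the assumption $g\ge1$ implies $r\ge4$. Use the list from Lemma~\ref{lem:intervals}, with $h=k$ in case (i) and $h=k+1$ in case (ii). The components arising from wide sets are $K_{k+t,k}$ and $K_{k+1,k+1}$, respectively, and they are $P_\ell$-free. Since $h\le\ell/2$, the number of new vertices is at least
\[
\frac{hr^2k}{k+t}-11rh\ge\frac{hrs}{k+t}-6r\ell\ge g.
\]

In case (iii), we have $k=1$ and $s=r$, and $g\ge1$ implies $r>5t$. Use Lemma~\ref{lem:pairs} with $h=2$. Wide sets give copies of $K_{2,2}$, and there are at least $r^2/t-8r\ge g$ new vertices.

In all cases, \eqref{eq:components} shows that there is no monochromatic $P_\ell$. Deleting surplus new vertices completes the proof.
\end{proof}

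\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The middle inequality holds because $P_n\subseteq C_n$.

For the upper bound, put $x=n-5r\ell$ and $t=E(x)+1$. Then $k+t>s^2/x$ and $t>\eps rs/x$, so
\[
rs\,\gamma(\ell,t)=\max\left\{\frac{s^2}{k+t},\ \frac{\eps rs}{t}\right\}<x.
\]
Moreover, $t\gamma(\ell,t)\le k<\ell$. Hence $(s+t)r\gamma(\ell,t)+4r\ell<x+5r\ell=n$, and Proposition~\ref{prop:upper} applies.

For the lower bound, put $x=n+6r\ell$ and $t=E(x)$. By \eqref{eq:lower}, we may assume that $t\ge1$. If $t=\lfloor s^2/x\rfloor-k$, then Proposition~\ref{prop:lower}(i) applies with $g=n-1$. Otherwise $\ell$ is odd, and
\[
t=\lfloor rs/x\rfloor>\lfloor s^2/x\rfloor-k\ge kt-k.
\]
This forces $t=1$ or $k=1$. Since $rs/t\ge x$, part (ii) or (iii) applies with $g=n-1$.

We have therefore colored $K_{s+t,n-1}$ with colors $1,\ldots,r$ and with no monochromatic $P_\ell$. Give color $0$ to all edges inside the two parts. As $t\le s^2/x<s$, we have $s+t<r\ell<n$, so there is no $P_n$ in color $0$. Thus $R_r(P_n,P_\ell)\ge n+s+t$.
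\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
We have $E(x)=0$ if and only if $x>c_\ell r^2$. By Theorem~\ref{thm:main}, the equality $R_r(P_n,P_\ell)=n+s$ holds for $n>c_\ell r^2+5r\ell$ and fails for $5r\ell<n\le c_\ell r^2-6r\ell$. This gives both estimates if the latter range contains an integer. If it does not, then $c_\ell r^2\le12r\ell$ and the lower estimate is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $\gamma(\ell_i,1)\le1$, Proposition~\ref{prop:upper} applies with $t=1$. The lower bound is \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
For real $\nu,x>0$, let
\[
e_\nu(x)=\max_{p\in\mathbb Z,\ p\ge0}\left(p\nu x-\binom{p+1}{2}\nu^2\right).
\]
Then $e_\nu(x)\le sx$ if and only if $x\le\Phi(\nu,s)$. The maximum is attained at $p=\lfloor x/\nu\rfloor$, where it equals
\[
\tfrac12\bigl(x^2-p\nu^2-(x-p\nu)^2\bigr).
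\]
For integers $\nu$ and $x$, this is the number of edges of the complete multipartite graph $\Gamma_\nu(x)$ with $p$ parts of order $\nu$ and one part of order $x-p\nu$. In general, it is the minimum of $\frac12(x^2-\sum x_j^2)$ over all ways to write $x=\sum x_j$ with $0\le x_j\le\nu$. Hence $e_\nu(x)$ is nonincreasing in $\nu$ and lies between $x(x-\nu)/2$ and $x^2/2$. It follows that $\Phi$ is nondecreasing in both variables and that
\begin{equation}\label{eq:phi}
2s\le\Phi(\nu,s)\le2s+\nu.
\end{equation}
Also, $\Phi$ is homogeneous of degree one.

Put $\nu=n-1$. If a coloring of $K_N$ avoids all the specified paths, then Lemma~\ref{lem:turan} gives $e_\nu(N)\le r(\ell-2)N/2=sN$. Thus $R_r(P_n,P_\ell)\le\Phi(\nu,s)+1$, which is the required upper bound by \eqref{eq:phi}.

If $\nu\ge rs$, the lower bound follows from $R_r(P_n,P_\ell)>\nu$ and \eqref{eq:phi}. Assume that $\nu<rs$, and set
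\[
\eta=r^{-1/2},\qquad a=\lfloor\nu/k\rfloor,\qquad M=\bigl\lfloor\Phi\bigl(a,(1-\eta)r\bigr)\bigr\rfloor.
\]
Then $M\le r^2+2r$, and $\Gamma=\Gamma_a(M)$ has $dM$ edges for some $d\le(1-\eta)r$.

Every set of $x$ vertices of $\Gamma$ spans at most $dx$ edges. To see this, write $M=pa+y$ with $0\le y<a$. Share each edge between two parts of order $a$ equally between its ends. For every other edge, give a share $\theta$ to its end in the part of order $y$ and the rest to its other end. The two kinds of vertices receive $(p-1)a/2+(1-\theta)y$ and $\theta pa$, respectively. These amounts agree for some $\theta\in[0,1]$, and then every vertex receives $d$, which proves the assertion.

Since $\min\{\binom x2,dx\}\le(d+1)(x-1)$ for $x\ge2$, Lemma~\ref{lem:star} partitions $E(\Gamma)$ into at most $d+O(\log r)\le r$ star forests when $r$ is large. Give these forests different nonzero colors. Replace each vertex by $k$ vertices and each edge by a copy of $K_{k,k}$ of the same color, and use color $0$ inside the enlarged parts. These parts have order at most $ka\le n-1$. Each component of any other color has a vertex cover of size $k$, and so is $P_\ell$-free. Hence
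\[
R_r(P_n,P_\ell)>kM\ge\Phi\bigl(ka,(1-\eta)s\bigr)-k.
\]
If $k\le\eta\nu$, then $ka\ge(1-\eta)\nu$, so the first term on the right is at least $(1-\eta)\Phi(\nu,s)$. Otherwise $\nu<k/\eta=\eta s$, and \eqref{eq:phi} shows that this term is at least $2(1-\eta)s$, while $\Phi(\nu,s)\le(2+\eta)s$. As $k\le\Phi(\nu,s)/(2r)$, the lower bound follows in both cases.
\end{proof}

\bigskip
\noindent\textbf{Concluding remarks.}
We have not determined $f(r,\ell)$ exactly. The error term $O(r\ell)$ comes from the vertices discarded in Lemma~\ref{lem:hole} and from the intervals and colors left without wide components in Section~\ref{sec:lower}. For bounded $r$ it is as large as the main term. In particular, our results do not settle the remaining cases of the three-color conjecture of Faudree and Schelp.

Two other questions remain. The first is to find the order of the threshold when $\ell_1,\ldots,\ell_r$ are very different, where we do not know whether Theorem~\ref{thm:general} is sharp. The second is to find the analogue of Theorem~\ref{thm:asymptotic} for a fixed odd $\ell$.

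\end{document}
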